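\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mh}{mHeight}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[The minimal power of $q$: a uniform proof]{A uniform proof of the bound on the minimal power of $q$ in a Kazhdan--Lusztig polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaetz and Gao showed that if $X_w$ is a singular Schubert variety of a simply-laced group of rank $r$, then $P_{e,w}(q)$ contains a positive power of $q$ with exponent at most $r-2$. We give a short proof which treats all types at once and uses no computer. We also derive their exact formula in type $A$ from a single recursion.
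\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a complex semisimple group of rank $r$, with Borel subgroup $B$ and Weyl group $W$. Each $w\in W$ indexes a \emph{Schubert variety} $X_w\subset G/B$, and the \emph{Kazhdan--Lusztig polynomials} $P_{y,w}(q)$ of \cite{KL1} record its local intersection cohomology \cite{KL2}. Two classical results make them a measure of how singular $X_w$ is.

\begin{theorem}[Kazhdan and Lusztig \cite{KL1,KL2}; Irving \cite{Irving}; Braden and MacPherson \cite{BM}]
\label{thm:positivity}
If $x\leq y\leq w$, then $P_{y,w}(0)=1$, and both $P_{y,w}$ and $P_{x,w}-P_{y,w}$ have nonnegative coefficients.
\end{theorem}

\begin{theorem}[Deodhar \cite{Deodhar}; Peterson (see \cite{CK1})]
\label{thm:peterson}
For simply-laced $G$, the variety $X_w$ is singular exactly when $P_{e,w}\neq1$.
\end{theorem}

Write $[q^j]f$ for the coefficient of $q^j$ in $f$, and put
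\[
h(w)=\min\{j>0 \mid [q^j]P_{e,w}\neq0\},
\]
with $h(w)=\infty$ if $P_{e,w}=1$. Billey and Postnikov \cite{BP} conjectured that $h(w)\leq r$ for every singular $X_w$ in simply-laced type. Gaetz and Gao settled the conjecture with a sharper constant, and it is their theorem that we reprove.

\begin{theorem}[Gaetz and Gao \cite{GG}]
\label{thm:main}
If $G$ is simply-laced of rank $r$ and $X_w$ is singular, then $h(w)\leq r-2$.
\end{theorem}

The proof in \cite{GG}, the only earlier one we know, goes type by type. Types $A$ and $D$ are handled through the pattern criterion for smoothness from \cite{BP}, fiber bundle decompositions, and an analysis of permutation and signed permutation diagrams. Types $E_6$, $E_7$ and $E_8$ rest on the computer calculations of \cite{BP}. In type $A$ one can also appeal to the classification of the singular locus \cite{BW,Cortez,Manivel}. The bound fails in type $B$; see \cite{BLZZ}.

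The proof in Section~\ref{sec:upper} needs none of these tools. We work at a maximal singular point $y$ and find $m+2$ linearly independent roots, for some $m$ such that $P_{y,w}$ has a term of degree between $1$ and $m$. The only explicit calculations take place in the symmetric groups $\Sym_3$ and $\Sym_4$. Apart from Theorems~\ref{thm:positivity} and~\ref{thm:peterson}, the one substantial input is an inequality of Billey and Braden which holds in every Weyl group (Theorem~\ref{thm:BB}). The argument gives the bound at each maximal singular point, not just at $e$.

Gaetz and Gao also computed $h(w)$ in type $A$, extending a result of Woo \cite{Woo} for $P_{e,w}(1)=2$. An occurrence of the pattern $3412$ in a permutation $w$ is a subsequence $c\,d\,a\,b$ with $a<b<c<d$, and its \emph{height} is $c-b$. Let $\mh(w)$ be the least height of an occurrence, or $\infty$ if there is none.

\begin{theorem}[Gaetz and Gao \cite{GG}]
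\label{thm:typeA}
Let $G=\SL_n$ and $w\in\Sym_n$. If $w$ contains $4231$, then $h(w)=1$. Otherwise $h(w)=\mh(w)$.
\end{theorem}

We prove this in Section~\ref{sec:typeA}, which is independent of Section~\ref{sec:upper}. Here we stay closer to \cite{GG}, where the lower bound is obtained by deleting the first entry of $w$. We determine the exact degree of the error term in that deletion. This gives the upper bound at the same time, so the separate reduction to an extremal family is no longer needed.

\begin{remark}
The Hecke algebra computation in Section~\ref{sec:graph} follows the method of reflection orders due to Dyer \cite{Dyer}; products of the kind used there were studied by Dyer and Lehrer \cite{DL}. At $q=1$, Proposition~\ref{prop:index} reduces to a known count of edges in the Bruhat graph; see \cite{Kobayashi,BLZZ}. Examining the upward edges at a maximal singular point is also the approach of Carrell and Kuttler \cite{CK2} to tangent cones.
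\end{remark}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Roots and Bruhat order}
From now on the root system $\Phi$ is simply-laced, and $(\alpha,\alpha)=2$ for all roots. Thus $(\alpha,\beta)\in\{0,\pm1\}$ unless $\beta=\pm\alpha$. We write $\alpha>0$ for $\alpha\in\Phi^+$, and $r_\alpha$ for the reflection in $\alpha$. Reflections will always act on the left. For $\alpha>0$ we have $r_\alpha x>x$ in Bruhat order if and only if $x^{-1}\alpha>0$. The \emph{Bruhat graph} joins $x$ to $r_\alpha x$ by an edge labelled $\alpha$.

A reduced word $s_{i_1}\cdots s_{i_N}$ for the longest element $w_0$ lists the positive roots as $\beta_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$, where the $\alpha_i$ are the simple roots. The resulting total order $\prec$ is a \emph{reflection order}: if $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots, then $\alpha+\beta$ lies between $\alpha$ and $\beta$. If the word begins with a reduced word for $y$, then the first $\ell(y)$ roots are those with $r_\beta y<y$. See \cite{BjB} for these facts.

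\subsection{Kazhdan--Lusztig polynomials}
The Hecke algebra has a basis $\{T_x\}_{x\in W}$ in which, for a simple reflection $s$,
\[
T_sT_x=\begin{cases}T_{sx}&\text{if } sx>x,\\ qT_{sx}+(q-1)T_x&\text{if } sx<x.\end{cases}
\]
The polynomials $P_{x,w}$ vanish unless $x\leq w$, and $P_{w,w}=1$. For $x<w$ they satisfy $2\deg P_{x,w}<\ell(w)-\ell(x)$. They are characterized \cite{KL1} by these conditions and the identity
\begin{equation}
\label{eq:bar}
C_w:=\sum_x P_{x,w}(q)\,T_x=q^{\ell(w)}\sum_x P_{x,w}(q^{-1})\,T_{x^{-1}}^{-1}.
\end{equation}
One has $P_{x,w}=P_{x^{-1},w^{-1}}$, so $h(w)=h(w^{-1})$.

In simply-laced rank at most three, $P_{x,v}=1$ for all $x\leq v$, with two well-known exceptions in type $A_3$:
\begin{equation}
\label{eq:S4}
P_{x,4231}=1+q\ \text{ for } x\leq2143,\qquad P_{x,3412}=1+q\ \text{ for } x\leq1324.
\end{equation}

\subsection{Patterns in Weyl groups}
A \emph{flat} is a subspace $F$ spanned by roots, and a \emph{plane} is a flat of dimension two. Let $W_F$ be the Weyl group of $\Phi\cap F$, with positive roots $\Phi^+\cap F$. Let $\leq_F$ be the partial order on $W$ generated by the relations $x<r_\alpha x$ with $\alpha\in\Phi^+\cap F$. If $F'\subset F$, then $x\leq_{F'}v$ implies $x\leq_Fv$, which implies $x\leq v$.

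The \emph{flattening} $\fl(x)$ is the element of $W_F$ such that $\fl(x)^{-1}\alpha$ and $x^{-1}\alpha$ have the same sign for all $\alpha\in\Phi\cap F$. The map $\fl$ commutes with left multiplication by $W_F$. It identifies each coset $W_Fx$, ordered by $\leq_F$, with $W_F$ in its own Bruhat order \cite{BB}. For $x$ and $v$ in one coset, let $P^F_{x,v}$ be the Kazhdan--Lusztig polynomial of the pair $\fl(x),\fl(v)$ in $W_F$.

\begin{theorem}[Billey and Braden {\cite[Theorem 4]{BB}}]
\label{thm:BB}
Let $M$ be the set of $\leq_F$-maximal elements of $W_Fx\cap[e,w]$. Then
\[
P_{x,w}(1)\geq\sum_{v\in M}P_{v,w}(1)\,P^F_{x,v}(1).
\]
\end{theorem}

We only need the case in which the left side is $1$.

\begin{lemma}
\label{lem:top}
If $P_{z,w}=1$, then the set $\{u\mid z\leq_Fu,\ u\leq w\}$ has a greatest element $v_F(z)$ for $\leq_F$, and $P^F_{z,v_F(z)}=1$.
\end{lemma}
\begin{proof}
The set contains $z$. Each of its maximal elements $v$ belongs to $M$, and contributes at least $P^F_{z,v}(1)\geq1$ to the sum in Theorem~\ref{thm:BB}.
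\end{proof}

In particular, if $P_{z,w}=1$ and $z\leq_Fu\leq w$, then $v_F(u)=v_F(z)$.

\subsection{Conventions for the symmetric group}
The positive roots of $\Sym_n$ are $\alpha_{ij}=e_i-e_j$ for $i<j$. Permutations are written in one-line notation, so left multiplication by $r_{\alpha_{ij}}$ exchanges the values $i$ and $j$. Put
\[
\rho_u(i,j)=\#\{p\leq i\mid u(p)>j\}.
\]
Then $u\leq v$ if and only if $\rho_u\leq\rho_v$ everywhere \cite[Theorem 2.1.5]{BjB}. In particular, going up in Bruhat order can only increase the first entry and decrease the last.

\section{The upper bound on $h(w)$}
\label{sec:upper}

\subsection{Proof strategy}
Throughout this section, fix $w$ with $P_{e,w}\neq1$, and fix a maximal $y\leq w$ with $P_{y,w}\neq1$. Thus $P_{z,w}=1$ whenever $y<z\leq w$.

We define a graph on the labels of the upward edges at $y$. This graph determines $P_{y,w}$, and a low-degree term of $P_{y,w}$ comes with two nonadjacent roots and a clique of common neighbors (Proposition~\ref{prop:clique}). We then show that any such collection of roots is linearly independent (Proposition~\ref{prop:independent}).

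\subsection{A graph on the upward edges}
\label{sec:graph}

\begin{defin}
For $x\leq w$, let $E(x)=\{\alpha>0\mid x<r_\alpha x\leq w\}$. Two distinct roots $\alpha,\beta\in E(x)$, spanning a plane $\Pi$, are \emph{adjacent at $x$} if some $u\leq w$ satisfies $r_\alpha x\leq_\Pi u$ and $r_\beta x\leq_\Pi u$.
\end{defin}

If $P_{x,w}=1$, then any two roots of $E(x)$ are adjacent at $x$, since we may take $u=v_\Pi(x)$. We write $E=E(y)$, and the words \emph{adjacent} and \emph{neighbor} refer to $y$ unless another point is named.

Fix a reduced word for $w_0$ that begins with a reduced word for $y$, and let $\prec$ be its reflection order. For $x\leq w$ and $\alpha>0$, put
\[
n_\alpha(x)=\#\{\beta\prec\alpha\mid r_\beta x\leq w\}.
\]

\begin{lemma}
\label{lem:count}
Let $\alpha\in E(x)$ and $z=r_\alpha x$, and suppose that $P_{z,w}=1$. Then $n_\alpha(x)-n_\alpha(z)$ is the number of $\beta\prec\alpha$ in $E(x)$ that are not adjacent to $\alpha$ at $x$.
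\end{lemma}
\begin{proof}
The planes containing $\alpha$ partition the other positive roots, so we may count in one such plane $\Pi$. Let $I=\{u\mid u\leq_\Pi v_\Pi(z)\}$, a lower interval in a copy of $\Sym_2\times\Sym_2$ or $\Sym_3$. Let $\beta\neq\alpha$ be a positive root in $\Pi$. By Lemma~\ref{lem:top}, $r_\beta z\leq w$ if and only if $r_\beta z\in I$. Also $r_\beta x\in I$ if and only if either $r_\beta x<x$, or $\beta$ lies in $E(x)$ and is adjacent to $\alpha$ at $x$. So it suffices to show that, in the Bruhat graph of $I$, the vertices $x$ and $z$ meet equally many edges with labels $\prec\alpha$.

This is clear if $\alpha$ is the first root of $\Pi$. If $\alpha$ is the last, it holds because the graph of $I$ is regular. Otherwise $\Pi$ has type $A_2$ and $\alpha$ is the sum of its simple roots. If $I=\Sym_3$, every vertex meets all three labels. If not, we can name the generators so that $I=\{e,s,t,st\}$, $x=s$ and $z=st$. The remaining edge at each of $x$ and $z$ is then labelled by the root of $s$.
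\end{proof}

For $\alpha\in E$, let $\ind(\alpha)$ be the number of neighbors of $\alpha$ that precede it. Write $P_{y,w}=\sum_jp_jq^j$ and $d=\ell(w)-\ell(y)$.

\begin{prop}
\label{prop:index}
We have
\[
\sum_{\alpha\in E}q^{\ind(\alpha)}=\sum_{0\leq j<d/2}p_j\,(q^j+q^{j+1}+\cdots+q^{d-1-j}).
\]
\end{prop}
\begin{proof}
Put $u_t=s_{i_t}\cdots s_{i_1}$, so that $u_t=u_{t-1}r_{\beta_t}$. Define polynomials $c_t(x)$ by
\[
T_{u_t}C_w=\sum_xc_t(x)\,T_{u_tx}.
\]
Then $c_0(x)=P_{x,w}(q)$. Since $T_{w_0}=T_{w_0x}T_{x^{-1}}$, equation \eqref{eq:bar} gives $c_N(x)=q^{\ell(w)}P_{x,w}(q^{-1})$. Now let $\beta=\beta_t$. We have $u_tx<u_{t-1}x$ exactly when $x^{-1}\beta<0$, so multiplying by $T_{s_{i_t}}$ gives
\begin{equation}
\label{eq:step}
c_t(x)=\begin{cases}q\,c_{t-1}(x)&\text{if } r_\beta x<x,\\ c_{t-1}(x)+(q-1)\,c_{t-1}(r_\beta x)&\text{if } r_\beta x>x.\end{cases}
\end{equation}
By induction on $t$, we get $c_t(x)=0$ for $x\not\leq w$.

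We claim that for $y<x\leq w$,
\[
c_t(x)=q^{\#\{i\leq t\,\mid\, r_{\beta_i}x\leq w\}}.
\]
This holds for $t=0$. The inductive step is immediate from \eqref{eq:step} unless $\beta\in E(x)$. In that case $n_\beta(x)=n_\beta(r_\beta x)$ by Lemma~\ref{lem:count}, because $P_{x,w}=1$. Hence $c_{t-1}(r_\beta x)=c_{t-1}(x)$, and $c_t(x)=q\,c_{t-1}(x)$ as required.

Finally take $x=y$. Each of the first $\ell(y)$ steps multiplies by $q$. A later step changes nothing unless $\beta\in E$, when it adds $(q-1)q^{n_\beta(r_\beta y)}$. By Lemma~\ref{lem:count}, this exponent is $\ell(y)+\ind(\beta)$. Therefore
\[
q^{\ell(w)}P_{y,w}(q^{-1})=q^{\ell(y)}P_{y,w}(q)+(q-1)\sum_{\beta\in E}q^{\ell(y)+\ind(\beta)}.
\]
Rearranging and dividing by $q^{\ell(y)}(q-1)$ gives the result.
\end{proof}

\begin{prop}
\label{prop:clique}
There are nonadjacent roots $\alpha,\beta\in E$, and pairwise adjacent common neighbors $\e_1,\ldots,\e_m$ of $\alpha$ and $\beta$, such that $p_j\neq0$ for some $j$ with $1\leq j\leq m$.
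\end{prop}
\begin{proof}
Since $P_{y,w}\neq1$, Proposition~\ref{prop:index} shows that two roots of $E$ have the same index. So the graph is not complete. Let $\beta$ be the first root of $E$ that is not adjacent to some earlier root $\alpha\in E$. The roots of $E$ before $\beta$ form a clique. If there are $k$ of them, their indices are $0,1,\ldots,k-1$.

Let $\e_1,\ldots,\e_m$ be the neighbors of $\beta$ in this clique. They are adjacent to each other and to $\alpha$. As $\ind(\beta)=m\leq k-1$, the index $m$ occurs at least twice. In Proposition~\ref{prop:index}, the term $j=0$ contributes at most $1$ to the coefficient of $q^m$, and the terms $j>m$ contribute nothing. So $p_j\neq0$ for some $1\leq j\leq m$.
\end{proof}

\subsection{Common neighbors}

We first show that every induced path with three vertices completes to a square.

\begin{lemma}
\label{lem:square}
Let $\alpha,\beta\in E$ be distinct and nonadjacent, with a common neighbor $\e$. Then $\bar\e:=\alpha+\beta-\e$ is another common neighbor, and it is not adjacent to $\e$. Moreover, after possibly exchanging $\alpha$ and $\beta$, one of the following holds.
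\begin{itemize}
\item[(i)] $(\alpha,\beta)=0$ and $(\e,\alpha)=(\e,\beta)=1$.
\item[(ii)] $(\alpha,\beta)=-1$, $(\e,\alpha)=1$ and $(\e,\beta)=0$. The root $\eta=\alpha-\e$ has sign opposite to that of $y^{-1}\eta$, and if $\eta>0$ then $r_\eta r_\e r_\beta y\leq w$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F$ be the span of $\alpha,\beta,\e$. Since $\e$ is adjacent to $\alpha$ and to $\beta$, the elements $v_F(r_\alpha y)$, $v_F(r_\e y)$ and $v_F(r_\beta y)$ coincide. Call this element $v$. For roots $\delta\in E\cap F$ with $r_\delta y\leq_Fv$, Lemma~\ref{lem:top} shows that adjacency can be computed inside $W_F$, with $\fl(y)$ and $\fl(v)$ in place of $y$ and $w$. As $\alpha$ and $\beta$ are nonadjacent, it follows that $P^F_{y,v}\neq1$.

On the other hand, if $y<_Fz\leq_Fv$, then $v=v_F(z)$ and so $P^F_{z,v}=1$. By \eqref{eq:S4}, $F$ has type $A_3$ and we are in one of two cases.
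\[
\begin{array}{c|c|c|c}
\fl(y)&\fl(v)&\text{labels of upward edges}&\text{nonadjacent pairs}\\ \hline
2143&4231&\alpha_{13},\ \alpha_{14},\ \alpha_{23},\ \alpha_{24}&\{\alpha_{13},\alpha_{24}\},\ \{\alpha_{14},\alpha_{23}\}\\
1324&3412&\alpha_{12},\ \alpha_{13},\ \alpha_{24},\ \alpha_{34}&\{\alpha_{12},\alpha_{24}\},\ \{\alpha_{13},\alpha_{34}\}
\end{array}
\]
In each row, the four elements covered by $\fl(v)$ show that the four unlisted pairs are adjacent. For the listed pairs, the minimal common upper bounds in the relevant rank two cosets are $4321$ and $3412$ in the first row. In the second row they are $2341,4312$ and $3421,4123$. None of these is below the corresponding $\fl(v)$.

In each row the two nonadjacent pairs have the same sum, which proves the first assertion. The first row gives (i). The second row gives the inner products in (ii), with $\eta=\pm\alpha_{23}$ and $\fl(y)=s_2$. If $\eta>0$, then $\{\e,\beta\}=\{\alpha_{12},\alpha_{34}\}$. Hence $r_\eta r_\e r_\beta y$ flattens to $s_2s_1s_3s_2=3412$ and equals $v$.
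\end{proof}

The next lemma excludes one configuration in case (ii).

\begin{lemma}
\label{lem:angle}
Let $\alpha,\beta\in E$ be nonadjacent with $(\alpha,\beta)=-1$. If $\e$ and $\e'$ are distinct common neighbors with $(\e,\alpha)=(\e',\alpha)=1$, then $(\e,\e')=1$.
\end{lemma}
\begin{proof}
Let $\gamma=\alpha+\beta$, which is a root, and write $\bar\delta=\gamma-\delta$. By Lemma~\ref{lem:square}, $\e$ and $\e'$ are orthogonal to $\beta$. If $(\e,\e')=-1$, then $(\bar\e,\e')=2$ and so $\e'=\bar\e$. This is impossible because $(\bar\e,\alpha)=0$. So suppose, for a contradiction, that $(\e,\e')=0$.

\emph{Step 1: a symmetric configuration.} Put $(\delta_1,\delta_2,\delta_3)=(\e,\e',\beta)$. These roots are mutually orthogonal and satisfy $(\delta_i,\gamma)=1$. The same is true of $\bar\delta_1,\bar\delta_2,\bar\delta_3$, and $(\delta_i,\bar\delta_j)=1$ for $i\neq j$. By Lemma~\ref{lem:square}, all six roots lie in $E$, and $\delta_i$ is not adjacent to $\bar\delta_i$.

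All other pairs among the six are adjacent. We know this for pairs containing $\alpha$ or $\beta$. Any remaining pair has $\alpha$ and $\beta$ as common neighbors. Either it has inner product $1$, or it is an orthogonal pair that is also orthogonal to $\alpha$ or to $\beta$. Lemma~\ref{lem:square} allows neither for a nonadjacent pair.

For $\{i,j,k\}=\{1,2,3\}$, put $\eta_k=\gamma-\delta_i-\delta_j$. Lemma~\ref{lem:square}(ii), applied to the pair $\bar\delta_i,\delta_i$ and its common neighbor $\delta_j$, shows that $\eta_k$ is a root with sign opposite to that of $y^{-1}\eta_k$, and that
\begin{equation}
\label{eq:corner}
r_{\eta_k}r_{\delta_j}r_{\delta_i}y\leq w\quad\text{if }\eta_k>0.
\end{equation}
Two of the $\eta_k$ have the same sign, and exchanging every $\delta_i$ with $\bar\delta_i$ negates all three. So we may relabel so that $\eta_1$ and $\eta_2$ have the same sign and $\eta_3>0$.

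\emph{Step 2: moving up one edge.} Let $z=r_{\delta_3}y$, so that $P_{z,w}=1$. We will show that $r_{\bar\delta_3}z\leq w$. In the plane with simple roots $\delta_3$ and $\bar\delta_3$, the element $y$ flattens to the identity, so $r_{\bar\delta_3}r_{\delta_3}y$ lies above both $r_{\delta_3}y$ and $r_{\bar\delta_3}y$. Thus $\delta_3$ and $\bar\delta_3$ will be adjacent, which is the desired contradiction.

Let $\phi=\delta_1+\delta_2+\delta_3-\gamma$. Then $(\phi,\phi)=2$, $(\phi,\eta_1)=(\phi,\eta_2)=-1$ and $(\eta_1,\eta_2)=0$. So $\eta_1,\phi,\eta_2$ form a base of a flat $F$ of type $A_3$, in which
\[
\delta_1=\eta_1+\phi,\qquad\delta_2=\phi+\eta_2,\qquad\bar\delta_3=\eta_1+\phi+\eta_2.
\]
The reflection $r_{\delta_3}$ sends $\eta_1,\phi,\eta_2$ to $\bar\delta_2,-\eta_3,\bar\delta_1$, and $y^{-1}$ sends these three to positive roots. Hence $\fl(z)^{-1}$ sends $\eta_1,\phi,\eta_2$ to the simple roots of $F$. We may therefore identify $W_Fz$ with $\Sym_4$ in such a way that $z=z_1z_2z_3z_4$ and
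\[
\eta_1=e_{z_1}-e_{z_2},\qquad\phi=e_{z_2}-e_{z_3},\qquad\eta_2=e_{z_3}-e_{z_4}.
\]
Positivity of $\delta_1,\delta_2,\bar\delta_3$ says that $z_1<z_3$, $z_2<z_4$ and $z_1<z_4$. The element $r_{\bar\delta_3}z$ is $z_4z_2z_3z_1$. With $v=v_F(z)$, it suffices to show that $z_4z_2z_3z_1\leq_Fv$.

\emph{Case 1: $\eta_1,\eta_2<0$.} Then $z_2<z_1<z_4<z_3$, so $z=2143$. The root $\delta_3$ is orthogonal and adjacent to $\delta_1$ and to $\delta_2$. Therefore $r_{\delta_1}z=4123$ and $r_{\delta_2}z=2341$ are at most $w$, and hence lie below $v$. So $v$ begins with $4$ and ends with $1$, and $v\geq_F4231\geq_F3142=z_4z_2z_3z_1$.

\emph{Case 2: $\eta_1,\eta_2>0$.} Then $z=1ab4$ with $\{a,b\}=\{2,3\}$. By \eqref{eq:corner}, the elements $r_{\eta_2}r_{\delta_1}z=4a1b$ and $r_{\eta_1}r_{\delta_2}z=a4b1$ are at most $w$. Both are above $z$ in $\Sym_4$, so both lie below $v$. Again $v$ is $4231$ or $4321$. If $a=3$, then $v\geq_F4312$ forces $v=4321$. For either value of $a$ we get $v\geq_F4ab1=z_4z_2z_3z_1$.
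\end{proof}

\begin{prop}
\label{prop:independent}
Let $\alpha,\beta\in E$ be distinct and nonadjacent, and let $\e_1,\ldots,\e_m$ be pairwise adjacent common neighbors, with $m\geq1$. Then $\alpha,\beta,\e_1,\ldots,\e_m$ are linearly independent.
\end{prop}
\begin{proof}
Let $\gamma=\alpha+\beta$. It suffices to prove that $\gamma,\alpha,\e_1,\ldots,\e_m$ are independent. By Lemma~\ref{lem:square}, no two of $\alpha,\e_1,\ldots,\e_m$ sum to $\gamma$, and $(\alpha,\beta)$ is $0$ or $-1$.

Suppose that $(\alpha,\beta)=0$. Then $(\gamma,\gamma)=4$, and $(\delta,\gamma)=2$ for each $\delta\in\{\alpha,\e_1,\ldots,\e_m\}$. The vectors $\delta-\gamma/2$ are therefore unit vectors orthogonal to $\gamma$. Their inner products $(\delta,\delta')-1$ are integers, and no two of them are equal or opposite. So they are orthonormal, and independence follows.

Suppose that $(\alpha,\beta)=-1$. Replacing $\e_i$ by $\gamma-\e_i$ where necessary, we obtain $m$ distinct common neighbors with $(\e_i,\alpha)=1$ and $(\e_i,\beta)=0$. This does not change the span. By Lemma~\ref{lem:angle}, any two of the roots $\gamma,\alpha,\e_1,\ldots,\e_m$ now have inner product $1$. Their Gram matrix is the identity plus the all-ones matrix, which is positive definite.
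\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:peterson} we have $P_{e,w}\neq1$, so we may choose $y$ as above. Proposition~\ref{prop:clique} gives $[q^j]P_{y,w}\neq0$ for some $1\leq j\leq m$, and Proposition~\ref{prop:independent} gives $m+2\leq r$. By Theorem~\ref{thm:positivity}, $[q^j]P_{e,w}\neq0$ as well. Hence $h(w)\leq j\leq r-2$.
\end{proof}

\section{The exact formula in type $A$}
\label{sec:typeA}

Let $L_w(q)=\sum_{u\leq w}q^{\ell(u)}$, and let $D_w(q)=q^{\ell(w)}L_w(q^{-1})-L_w(q)$ be the \emph{asymmetry polynomial}, in the terminology of \cite{BLZZ}.

\begin{theorem}[Bj\"orner and Ekedahl \cite{BE}]
\label{thm:BE}
If $h(w)=\infty$, then $D_w=0$. Otherwise the lowest term of $D_w$ is a positive multiple of $q^{h(w)}$.
\end{theorem}

For $u\in\Sym_n$, let $\hat u\in\Sym_{n-1}$ be the pattern formed by the last $n-1$ entries of $u$. Thus $\ell(u)=u(1)-1+\ell(\hat u)$. The next two lemmas are essentially in \cite{GG}, and we include their short proofs. The graph in the second is that of Bousquet-M\'elou and Butler \cite{BMB}.

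\begin{lemma}
\label{lem:height}
We have $\mh(w)=\mh(w^{-1})$ and $\mh(w)\leq\mh(\hat w)$.
\end{lemma}
\begin{proof}
The \emph{content} of an occurrence $c\,d\,a\,b$ is one more than the number of values in $(b,c)$ located between $d$ and $a$. It is at most the height. A value in $(b,c)$ to the left of $d$ can replace $c$, and one to the right of $a$ can replace $b$. Either move lowers the height without raising the content. When no move is possible, height and content agree. So $\mh(w)$ is the least content of an occurrence. Content is preserved by inversion, and an occurrence in $\hat w$ has the same content in $w$.
\end{proof}

\begin{lemma}
\label{lem:one}
If $w$ contains $4231$, or if $\mh(w)=1$, then $h(w)=1$.
\end{lemma}
\begin{proof}
Partially order the positions by putting $i$ above $j$ when $i<j$ and $w(i)>w(j)$, and let $H$ be the Hasse diagram. The edges of $H$ correspond to the elements covered by $w$. Its components are the blocks in the finest decomposition of $w$ as a direct sum. If there are $\kappa$ components, then $n-\kappa$ simple reflections lie below $w$. So $[q]D_w$ is the number of edges of $H$ minus $n-\kappa$, which is positive if $H$ has a cycle. By Theorem~\ref{thm:BE}, it suffices to find a cycle.

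Let the occurrence have positions $i_1<i_2<i_3<i_4$. For $4231$, there are saturated chains from $i_1$ to $i_4$ through $i_2$ and through $i_3$. They differ, since $i_2$ and $i_3$ are incomparable. For $3412$ of height one, $\{i_1,i_4\}$ is an edge. Saturated chains from $i_1$ to $i_3$, from $i_2$ to $i_3$, and from $i_2$ to $i_4$ connect its ends without using it.
\end{proof}

Now let $m=w(1)$. Call a value \emph{late} if some smaller value appears to its left in $w$. If no value less than $m$ is late, put $k=\infty$. Otherwise, define:
\begin{itemize}
\item $b$, the largest late value less than $m$, and $k=m-b$;
\item $a$, the leftmost entry less than $b$;
\item $f$, the number of entries to the left of $a$.
\end{itemize}
The entries to the left of $a$ all exceed $b$, and they include $m,m-1,\ldots,b+1$. So $f\geq k$, and $f>k$ exactly when an entry greater than $m$ precedes $a$.

The following lemma refines the estimates in \cite[\S4]{GG}. For $k=\infty$ it is a factorization of the kind found by Gasharov \cite{Gasharov}.

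\begin{lemma}
\label{lem:delete}
We have $L_w=(1+q+\cdots+q^{m-1})L_{\hat w}+U$, where $U$ has nonnegative coefficients. If $k=\infty$, then $U=0$. Otherwise $q^f$ divides $U$, and $\deg U=\ell(w)-k$.
\end{lemma}
\begin{proof}
For $u\in\Sym_n$, let $u^\circ\leq u$ be the permutation with first entry $1$ and the same pattern $\hat u$. The factorization $u=s_{u(1)-1}\cdots s_1u^\circ$ is length-additive. By the subword property, every $u$ with $u(1)\leq m$ and $\hat u\leq\hat w$ satisfies $u\leq w$. So $U$ is the length generating function of
\[
\mathcal U=\{u\leq w\mid\hat u\not\leq\hat w\}.
\]

\emph{The lowest degree.} Let $u\in\mathcal U$, so that $u^\circ\leq w$ but $u^\circ\not\leq w^\circ$. We have $\rho_{w^\circ}(i,j)=\rho_w(i,j)-1$ if $j<m$ and $j$ is not among the first $i$ entries of $w$. In all other cases $\rho_{w^\circ}(i,j)=\rho_w(i,j)$. So $\rho_{u^\circ}(i,j)=\rho_w(i,j)$ for some pair $(i,j)$ of the first kind.

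Since $u^\circ(1)=1$, this common value is less than $i$. Hence one of the first $i$ entries of $w$ is less than $j$, and $j$ is late. It follows that $k<\infty$, $j\leq b$ and $i>f$, so that $\rho_w(i,j)\geq f$. Thus $u^\circ$ has at least $f$ entries greater than $j$ in its first $i$ positions. Like $w$, it also has an entry at most $j$ after position $i$. Therefore $\ell(u)\geq\ell(u^\circ)\geq f$.

\emph{The highest degree.} Assume $k<\infty$, and induct on $k$. Suppose that $k=1$. Since $w\notin\mathcal U$, we have $\deg U\leq\ell(w)-1$. The entries between $m$ and $a$ all exceed $m$, so exchanging $m$ and $a$ gives an element $u$ covered by $w$. It belongs to $\mathcal U$, because
\[
\ell(\hat u)=\ell(w)-a>\ell(w)-(m-1)=\ell(\hat w).
\]

Suppose that $k>1$, and let $w'<w$ be obtained by exchanging the values $m$ and $m-1$. Then $w'$ has the same $\hat w$ and the same $b$, while $\ell(w)$ and $k$ each drop by one. So it suffices to show that every $u\in\mathcal U$ satisfies $u\leq w'$. As $m-1$ is not late, $\rho_{w'}$ differs from $\rho_w$ only at the pairs $(i,m-1)$ with $i<w^{-1}(m-1)$, where it equals $i-1$ instead of $i$. Deleting a common first entry preserves Bruhat order, so $u\in\mathcal U$ forces $u(1)<m$. Hence $\rho_u(i,m-1)\leq i-1$, and $u\leq w'$.
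\end{proof}

Lemma~\ref{lem:delete} gives
\[
D_w=(1+q+\cdots+q^{m-1})D_{\hat w}+q^{\ell(w)}U(q^{-1})-U(q).
\]
The first two summands have positive lowest terms, of degrees $h(\hat w)$ and $k$, when these are finite. The third is divisible by $q^f$. By Theorem~\ref{thm:BE},
\begin{equation}
\label{eq:recursion}
h(w)=\min(h(\hat w),k)\quad\text{if } k=\infty,\text{ or } f>k,\text{ or } h(\hat w)<k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
We induct on $n$, the case $n=1$ being trivial. By Lemma~\ref{lem:one}, we may assume that $w$ avoids $4231$ and that $\mh(w)\geq2$. By induction, $h(\hat w)=\mh(\hat w)$.

An occurrence of $3412$ that uses the first entry of $w$ ends in a late value less than $m$, so its height is at least $k$. Any other occurrence survives in $\hat w$, with no greater height. Together with Lemma~\ref{lem:height}, this gives
\begin{equation}
\label{eq:sandwich}
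\min(\mh(\hat w),k)\leq\mh(w)\leq\mh(\hat w).
\end{equation}
If $k=\infty$, we are done by \eqref{eq:recursion}. The theorem is invariant under inversion, so we may assume that $k$ is finite for both $w$ and $w^{-1}$.

Finiteness for $w^{-1}$ means that two of the entries to the left of $1$ in $w$ are in increasing order. The larger of them, say $d$, exceeds $m$, since otherwise these two entries would form a $4231$ with $m$ and $1$. Also $b$ lies to the right of $1$, since otherwise $m\,a\,b\,1$ would be a $4231$. So $m\,d\,1\,b$ is an occurrence of $3412$ of height $k$. Hence $k\geq2$, and \eqref{eq:sandwich} gives $\mh(w)=\min(h(\hat w),k)$.

It remains to check that \eqref{eq:recursion} applies. If $d$ precedes $a$, then $f>k$. If not, then $m-1$ precedes $a$, which precedes $d$. In that case $(m-1)\,d\,1\,b$ gives an occurrence of height $k-1$ in $\hat w$, so $h(\hat w)<k$.
\end{proof}

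\begin{remark}
The examples of \cite{GG} show that Theorem~\ref{thm:main} is sharp in types $A$ and $D$. In $\Sym_{r+1}$, the permutation $r,\,r+1,\,r-1,\ldots,3,\,1,\,2$ avoids $4231$ and has $\mh=r-2$. In type $D_r$, let $X_w$ be the preimage of the Schubert divisor in the quadric $G/P$ of dimension $2r-2$. Then $L_w$ is a palindromic polynomial times $(1+q+\cdots+q^{2r-3})+q^{r-1}$, so $h(w)=r-2$ by Theorem~\ref{thm:BE}.
\end{remark}

\end{document}
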